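\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}_0(D)}
\newcommand{\av}[1]{\langle\nu,#1\rangle}

\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{Remark}{Remark}

\title{A convergent variational scheme for three-dimensional polyconvex elastodynamics without interpenetration of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
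\noindent We construct a variational scheme for three-dimensional elastodynamics with a polyconvex stored energy that becomes infinite under total compression. No symmetry is assumed and no regularization is used. For every time step, the approximants have positive Jacobian, are one-to-one almost everywhere, and dissipate the mechanical energy. Whatever the rate at which the energy blows up, they satisfy the balance of momentum, and they converge to classical solutions at a sharp first-order rate. Under Ball's growth condition on the stress they generate global measure-valued solutions, for which weak-strong uniqueness holds.

\begin{center}Mathematics Subject Classification: 35L70, 49J45, 74B20, 74H20\end{center}

\section{Introduction}

The motion $y(x,t)\in\RR^3$ of a homogeneous hyperelastic body of unit density is governed by
\begin{equation}\label{PDE}
\del_{tt}y=\dv S(\nabla y),\qquad S(F)=\frac{\del W}{\del F}(F).
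\end{equation}
For $y$ to describe the motion of matter, $y(\cdot,t)$ has to be one-to-one and has to satisfy
\begin{equation}\label{POS}
\det\nabla y>0 .
\end{equation}
Accordingly, one requires of the stored energy that $W(F)\to\infty$ as $\det F\to0+$. Such an energy cannot be convex, but it can be polyconvex \cite{B77}, that is,
\[
W(F)=G(\Xi(F)),\qquad \Xi(F)=(F,\cof F,\det F),\qquad G\ \text{convex}.
\]

Demoulini, Stuart and Tzavaras \cite{DST} approximated \eqref{PDE} by a sequence of convex minimization problems in which the minors are independent variables. Their scheme produces measure-valued solutions, and these coincide with a classical solution when there is one \cite{DST2}. Miroshnikov and Tzavaras \cite{MT2} showed that, before shocks form, the square of the error is $O(h)$, where $h$ is the time step. In these works $W$ is finite on all matrices and \eqref{POS} is not enforced. The constraint was incorporated in \cite{MT} for \emph{radial} motions and isotropic energies of the form
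\begin{equation}\label{MTW}
W(F)=\sum_i\varphi(v_i)+\sum_{i<j}g(v_iv_j)+H(\det F),
\end{equation}
where $v_i$ are the principal stretches. It is proved there that each step is solvable and satisfies its Euler-Lagrange equations, and that smooth iterates dissipate the energy of an extended system. The limit $h\to0$ is left open. Without symmetry, the schemes of Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS} and of \v Ce\v s\'ik and Schwarzacher \cite{CS} respect \eqref{POS}. They rely on higher gradients in the energy, which keep the Jacobian away from zero, and so they approximate a different equation.

In this article we treat \eqref{PDE}--\eqref{POS} in three dimensions as it stands. Given the deformation $y^j$ and the velocity $v^j$ at time $t_j=jh$, we let $y(t_j+s)$, for each $s\in(0,h]$, minimize
\begin{equation}\label{IS}
I_s(y)=\int_\Omega W(\nabla y)+\frac{|y-y^j-sv^j|^2}{4hs}\,dx .
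\end{equation}
The velocity is updated by integrating the resulting force over $s$. The functional \eqref{IS} is the two-scale functional of \cite{BKS}. The new point is to let one of the two scales sweep the whole step, as in De Giorgi's variational interpolation for gradient flows \cite[Section 3.1]{AGS}. This gives an exact energy identity that does not use convexity. We prove the following; the hypotheses are listed in Section \ref{secprel}.
\begin{itemize}
\item[(i)] For every coercive polyconvex $W$, all data of finite energy and every $h>0$, the scheme is defined for all times. The approximants satisfy \eqref{POS}, are one-to-one a.e., and dissipate the true mechanical energy (Theorem \ref{EXIST}).
\item[(ii)] They satisfy the balance of momentum in the deformed configuration. No condition is placed on the size of the pressure, so that a term such as $\exp(1/\det F)$ is allowed (Theorem \ref{ELWEAK}).
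\item[(iii)] If in addition $G$ is smooth and locally uniformly convex in its first argument, then on any interval where a classical solution $\bar y$ exists,
\[
\|y(t)-\bar y(t)\|_{W^{1,2}}+\|v(t)-\del_t\bar y(t)\|_{L^2}\le Ch ,
\]
and the order is sharp (Theorem \ref{RATE}). The corresponding order in \cite{MT2} is $h^{1/2}$.
\item[(iv)] Under Ball's condition $|S(F)F^T|\le C(1+W(F))$, the approximants generate a global dissipative measure-valued solution that satisfies \eqref{POS} and is one-to-one a.e.\ at every time (Theorem \ref{MV}). For $G$ as in (iii), weak-strong uniqueness holds (Theorem \ref{WS}).
\end{itemize}
Statement (ii) also covers minimizers in elastostatics. There the equilibrium equation was derived by Ball \cite{B02} under the condition in (iv), and Fischer and Kneuss \cite{FK} obtained results beyond that condition in the plane.

Some features of \cite{MT} do not carry over. Our minimization problem is not convex and we do not claim that minimizers are unique or smooth; the results hold for every measurable choice of minimizers. The energy inequality is global in space. Finally, we do not prove that the limit is a weak solution after singularities form. That question remains open, also for radial motions.

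Section \ref{secprel} contains the hypotheses and the properties of admissible deformations. In Section \ref{secnull} the null-Lagrangians are used to estimate the relative energy. The scheme is defined in Section \ref{secscheme}, solved in Section \ref{secexist}, and its Euler-Lagrange equations are derived in Section \ref{secel}. Sections \ref{secrate} and \ref{secmv} deal with the limit $h\to0$.

\section{Preliminaries}\label{secprel}

Let $y_b$ be an orientation-preserving $C^1$ diffeomorphism of $\RR^3$, and let $\Omega$ and $D=y_b(\Omega)$ be bounded Lipschitz domains. We study \eqref{PDE} in $\Omega\times(0,\infty)$ with
\begin{equation}\label{DATA}
y=y_b\ \text{ on }\del\Omega,\qquad y(\cdot,0)=y_0,\qquad \del_ty(\cdot,0)=v_0 .
\end{equation}
In \cite{MT}, $\Omega$ is the unit ball and $y_b(x)=\lambda x$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$. The set of $3\times3$ matrices is $M$, and $M_+=\{F\in M:\det F>0\}$. The space of Lipschitz vector fields on $\RR^3$ that vanish outside $D$ is denoted by $\Lip$.

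\subsection{The stored energy}

We set $W=+\infty$ outside $M_+$ and denote by $\tau(F)=S(F)F^T$ the Kirchhoff stress. The first of the following hypotheses is in force throughout.
\begin{itemize}
\item[(H1)] $W=G\circ\Xi$ on $M_+$, where $G:M\times M\times(0,\infty)\to[0,\infty)$ is convex, and
\[
W(F)\ge c\big(|F|^2+|\cof F|^{3/2}\big)+\theta(\det F)-C .
\]
Here $c>0$, and $\theta\ge0$ is convex with $\lim_{\delta\to0+}\theta(\delta)=\lim_{\delta\to\infty}\theta(\delta)/\delta=\infty$.
\item[(H2)] $W\in C^1(M_+)$ and $\tau(F)=\tau_0(F)-P(F)I$, where $P\ge0$ is continuous and $|\tau_0|\le C(1+W)$.
\item[(H2$'$)] (H2) holds with $P=0$.
\item[(H3)] Every point of $\Xi(M_+)$ has a neighborhood in which $G$ is $C^3$ and $G(F,Z,\delta)-\mu|F|^2$ is convex for some $\mu>0$.
\end{itemize}
By (H1), the sets $\{W\le n\}$ are compact subsets of $M_+$, and for each $\eps>0$
\begin{equation}\label{SUPER}
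|\Xi(F)|\le\eps W(F)+C_\eps .
\end{equation}

\begin{Remark}
Let $H\ge0$ be smooth and convex, with the same two limits as $\theta$, and suppose that $\delta H'(\delta)\le C(1+H(\delta))$. The last condition restricts only the growth of $H$ at infinity. Then $W=\mu_1|F|^2+\mu_2|\cof F|^2+H(\det F)$, with $\mu_1,\mu_2>0$, satisfies (H1), (H2) and (H3), with $P=\max\{-\delta H'(\delta),0\}$ at $\delta=\det F$. Condition (H2$'$) holds for $H=\delta^2-\log\delta$ and for $H=\delta^2+\delta^{-k}$, $k>0$. The energies \eqref{MTW} considered in \cite{MT} satisfy (H1) and (H2), provided that $g$ is nondecreasing on $(0,\infty)$, which makes them polyconvex in three dimensions, and that $\delta H'\le C(1+H)$.
\end{Remark}

\subsection{Admissible deformations}

We put
\[
E(y)=\int_\Omega W(\nabla y)\,dx,\qquad \cE(y,v)=E(y)+\tfrac12\|v\|^2,\qquad
\cA=\{y\in y_b+W^{1,2}_0(\Omega;\RR^3):E(y)<\infty\}.
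\]
The data are assumed to satisfy $y_0\in\cA$ and $v_0\in L^2(\Omega)$, and we write $\cE_0=\cE(y_0,v_0)$. Each $y\in\cA$ satisfies \eqref{POS} a.e.

We use a theorem of M\"uller, Qi and Yan \cite[Theorem 3.2]{MQY}. If $y\in W^{1,2}$ and $\cof\nabla y\in L^{3/2}$ on an open subset of $\RR^3$, and if $g\in C^1(\RR^3;\RR^3)$ is bounded together with its gradient, then
\begin{equation}\label{MQYID}
\dv\big((\cof\nabla y)^Tg(y)\big)=(\dv g)(y)\det\nabla y\qquad\text{in the sense of distributions.}
\end{equation}
The next lemma collects its well-known consequences.

\begin{lmm}\label{ADM}
Let $y\in\cA$. Then, for every Borel function $f\ge0$,
\begin{equation}\label{COV}
\int_\Omega f(y)\det\nabla y\,dx=\int_Df\,dz .
\end{equation}
In particular $y\in D$ a.e., and preimages of null sets are null. Moreover:
\begin{itemize}
\item[(a)] $y$ is one-to-one outside a null set;
\item[(b)] for each measurable $B\subset\Omega$ there is a measurable $A\subset D$ such that $y\in A$ a.e.\ in $B$ and $|A|\le\int_B\det\nabla y\,dx$;
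\item[(c)] if $\phi\in\Lip$, then $\phi(y)\in W^{1,2}_0$ and $\nabla[\phi(y)]=\nabla\phi(y)\nabla y$ a.e.
\end{itemize}
\end{lmm}

\begin{proof}
Extend $y$ by $y_b$ outside $\Omega$. For $f\in C_c^\infty(\RR^3)$, apply \eqref{MQYID} with $g=\nabla\Delta^{-1}f$ to both $y$ and $y_b$, using a test function equal to $1$ near $\overline\Omega$. Subtracting the two identities gives \eqref{COV} for such $f$, and hence for all $f$.

By the area formula \cite{Ha}, there is a set $\Omega_y$ of full measure such that, for measurable $B\subset\Omega_y$, the image $y(B)$ is measurable and $\int_B\det\nabla y\,dx=\int\#(B\cap y^{-1}(z))\,dz$. This gives (b). Combined with \eqref{COV}, it shows that almost every $z\in D$ has exactly one preimage in $\Omega_y$. Removing the preimage of the exceptional null set gives (a). For (c), note that $\phi(y)=0$ outside $\Omega$. The chain rule follows by mollifying $\phi$, because preimages of null sets are null.
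\end{proof}

\subsection{Classical solutions}

By a \emph{classical solution} on $[0,T]$ we mean a solution $\bar y\in C^3(\overline\Omega\times[0,T])$ of \eqref{PDE}, \eqref{DATA} such that each $\bar y(\cdot,t)$ is an orientation-preserving diffeomorphism of $\overline\Omega$ onto $\overline D$. See \cite{DH} for local existence. Whenever such a solution appears we assume (H3) and write
\[
\bar F=\nabla\bar y,\qquad\bar\Xi=\Xi(\bar F),\qquad \bar S=S(\bar F),\qquad \bar v=\del_t\bar y,\qquad \bar a=\del_t\bar v=\dv\bar S .
\]
The energy $\cE(\bar y,\bar v)$ equals $\cE_0$ at all times. We define fields $\bar u,\bar f,\pi$ on $D\times[0,T]$ by
\[
\bar u(\bar y,t)=\bar v,\qquad \bar f(\bar y,t)=\bar a,\qquad \pi(\bar y,t)=\del_\delta G(\bar\Xi),
\]
and put $L=\nabla\bar u$. Then $\bar f=\del_t\bar u+L\bar u$ is Lipschitz, and $\bar u$ and $\bar f$ vanish on $\del D$. The fields $\bar u$ and $\pi$ belong to $W^{2,\infty}$, and we extend them to $\RR^3\times[0,T]$ within this class \cite[Chapter VI]{St}. When $\bar u$ or $\bar f$ serves as a test field, it is instead extended by zero. The argument $t$ is usually omitted.

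\section{Null-Lagrangians and the relative energy}\label{secnull}

Let $\bar y$ be a classical solution. Constants in this section may depend on $\bar y$ but not on $t\in[0,T]$. Fix $r>0$ so that the closed $r$-neighborhood of the range of $\bar F$ lies in $M_+$. For $F\in M_+$, and at each $(x,t)$, set
\[
W(F|\bar F)=W(F)-W(\bar F)-\bar S:(F-\bar F),\qquad
d(F)=\begin{cases}|F-\bar F|^2,&|F-\bar F|\le r,\\ 1+W(F),&|F-\bar F|>r.\end{cases}
\]
By (H1), $|F-\bar F|^2\le Cd(F)$.

Although $W(F|\bar F)$ has no sign, its integral controls $d$ up to a term of lower order. G\aa rding inequalities of this kind were used in \cite{Da}, and for quasiconvex energies of polynomial growth in \cite{KS}. Here the singular term is handled by \eqref{COV}.

\begin{lmm}[\bf G\aa rding inequality]\label{GARD}
Let $y\in\cA$ and $e=y-\bar y(t)$. Let $\nu=(\nu_x)_{x\in\Omega}$ be a measurable family of probability measures on $M_+$ with $\int_\Omega\av{W}dx<\infty$ and $\av{\Xi}=\Xi(\nabla y)$ a.e. Then
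\[
\int_\Omega\av{W(F|\bar F)}\,dx\ge c\int_\Omega\av{d}\,dx-C\|e\|^2 .
\]
In particular, this applies to $\nu_x=\delta_{\nabla y(x)}$.
\end{lmm}

\begin{proof}
Let $G(\Xi|\bar\Xi)=G(\Xi)-G(\bar\Xi)-DG(\bar\Xi)\cdot(\Xi-\bar\Xi)$ and $\bar Z=\del_ZG(\bar\Xi)$. Then
\begin{equation}\label{SPLIT}
W(F|\bar F)=G(\Xi(F)|\bar\Xi)+\bar Z:\cof(F-\bar F)+\pi(\bar y)\big(\det F-\det\bar F-\cof\bar F:(F-\bar F)\big).
\end{equation}

\emph{Step 1. The convex part.} By (H3) and compactness there are $\mu,r'>0$ such that $G(\Xi|\bar\Xi)\ge\mu|F-\bar F|^2$ whenever $\Xi=(F,Z,\delta)$ satisfies $|\Xi-\bar\Xi|\le r'$. By convexity along rays, the same bound holds with $\mu r'/R$ in place of $\mu$ when $r'\le|\Xi-\bar\Xi|\le R$. On the other hand, \eqref{SUPER} gives $G(\Xi(F)|\bar\Xi)\ge\frac12(1+W(F))$ when $W(F)$ is large. As the sublevel sets of $W$ are compact, we conclude that
\begin{equation}\label{GLOW}
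G(\Xi(F)|\bar\Xi)\ge c\,d(F)\qquad\text{for all }F\in M_+ .
\end{equation}

\emph{Step 2. The null-Lagrangians.} The last two terms of \eqref{SPLIT} are affine in $\Xi(F)$, so their averages equal their values at $F=\nabla y$. The entries of $\cof\nabla e$ have the form $\del_\alpha(e_i\del_\beta e_k)-\del_\beta(e_i\del_\alpha e_k)$, and $e\in W_0^{1,2}$. Hence
\[
\Big|\int_\Omega\bar Z:\cof\nabla e\,dx\Big|\le C\int_\Omega|e||\nabla e|\,dx .
\]
By \eqref{COV}, $\int\pi(y)\det\nabla y=\int\pi(\bar y)\det\bar F$. By the Piola identity, $\dv(\pi(\bar y)\cof\bar F)=\nabla\pi(\bar y)\det\bar F$. The last term of \eqref{SPLIT} therefore has the integral
\[
-\int_\Omega(\pi(y)-\pi(\bar y))(\det\nabla y-\det\bar F)\,dx-\int_\Omega\big(\pi(y)-\pi(\bar y)-\nabla\pi(\bar y)\cdot e\big)\det\bar F\,dx .
\]
Thus the two terms together contribute at most $C\int|e|\av{|\Xi(F)-\bar\Xi|}\,dx+C\|e\|^2$ in absolute value.

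It remains to note that, for every $\eps>0$,
\[
|e|\,|\Xi(F)-\bar\Xi|\le\eps\,d(F)+C_\eps|e|^2 .
\]
For $|F-\bar F|\le r$ this is Young's inequality. For $|F-\bar F|>r$ it follows from \eqref{SUPER}, $|e|\le\operatorname{diam}D$ and $d\ge1$. Taking $\eps$ small and using \eqref{GLOW} completes the proof.
\end{proof}

The growth of the relative energy will be governed by the quantity
\begin{equation}\label{QDEF}
Q(F)=(S(F)-\bar S):L(y)F-\del_t\bar S:(F-\bar F).
\end{equation}

\begin{lmm}\label{QEST}
Assume {\rm(H2)}, and let $y\in\cA$ and $e=y-\bar y(t)$. Then, a.e.\ in $\Omega$ and for all $F\in M_+$,
\[
|Q(F)|\le C\big(d(F)+|e|^2+P(F)\mathbf 1_{\{|F-\bar F|>r\}}\big).
\]
\end{lmm}

\begin{proof}
We have $\del_t\bar S=D^2W(\bar F)[L(\bar y)\bar F]$. If $|F-\bar F|\le r$, then
\[
S(F)-\bar S=D^2W(\bar F)[F-\bar F]+O(|F-\bar F|^2),\qquad L(y)F=L(\bar y)\bar F+O(|e|+|F-\bar F|),
\]
and the leading terms in \eqref{QDEF} cancel because $D^2W$ is symmetric. If $|F-\bar F|>r$, we use $S(F):LF=\tau(F):L$ together with (H1) and (H2).
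\end{proof}

\section{Variational Approximation Scheme}\label{secscheme}

Fix $h>0$, let $t_j=jh$, and start from $(y^0,v^0)=(y_0,v_0)$. Suppose that $(y^j,v^j)\in\cA\times L^2$ is known. For $t=t_j+s$ with $0<s\le h$, choose, measurably in $s$,
\begin{equation}\label{MIN}
y(t)\in\operatorname*{arg\,min}_{\cA}I_s,\qquad I_s(y)=E(y)+\frac1{4hs}\|y-y^j-sv^j\|^2 .
\end{equation}
Define the acceleration $a$ and the velocity $v$ by
\begin{equation}\label{KIN}
y(t)=y^j+sv^j+2hs\,a(t),\qquad v(t)=v^j+\int_{t_j}^ta(t')\,dt' .
\end{equation}
The next iterate is $(y^{j+1},v^{j+1})=(y(t_{j+1}),v(t_{j+1}))$. We also set $y(0)=y_0$ and $v(0)=v_0$.

Formally, the Euler-Lagrange equation of \eqref{MIN} is $a=\dv S(\nabla y)$. The balance law $\del_tv=\dv S(\nabla y)$ thus holds exactly, and only the relation $\del_ty=v$ is approximated.

The dissipation of the scheme is a quadratic form. For $t=t_j+s$ and a function $b$ with values in $L^2(\Omega)$, put
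\[
\cN_t[b]=hs\|b(t)\|^2+h\int_{t_j}^t\|b\|^2dt'-\frac12\Big\|\int_{t_j}^tb\,dt'\Big\|^2 .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{NPOS}
\cN_t[b]\ge hs\|b(t)\|^2+\frac h2\int_{t_j}^t\|b\|^2dt' .
\end{equation}
The factor $2h$ in \eqref{KIN} was chosen so that the last term is present.

\section{Existence of minimizers}\label{secexist}

We first recall the compactness argument of \cite{B77,MQY}.

\begin{lmm}[\bf Bounded sequences]\label{COMP}
Let $y_n\in\cA$ and $\sup_nE(y_n)<\infty$. Then a subsequence converges in $L^2$ to some $y\in\cA$. Along it, $\Xi(\nabla y_n)\rightharpoonup\Xi(\nabla y)$ in $L^1$ and $E(y)\le\liminf E(y_n)$.
\end{lmm}

\begin{proof}
Along a subsequence, $y_n\rightharpoonup y$ in $W^{1,2}$. Since $y_n\in D$ a.e., also $y_n\to y$ in $L^3$. The cofactors are divergences and are bounded in $L^{3/2}$, so $\cof\nabla y_n\rightharpoonup\cof\nabla y$ in $L^{3/2}$. Apply \eqref{MQYID} to $y_n$ and to $y$, with $g(z)=z/3$ near $\overline D$. This shows that $\det\nabla y_n\to\det\nabla y$ in distributions. The convergence holds weakly in $L^1$, because $\theta$ is superlinear.

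By Mazur's lemma, convex combinations of the $\Xi(\nabla y_n)$ converge a.e. Fatou's lemma applied to $\theta$ gives $\det\nabla y>0$ a.e., and applied to $G$ it gives the lower semicontinuity.
\end{proof}

\begin{thm}[\bf Existence and dissipation]\label{EXIST}
Assume {\rm(H1)}. For every $h>0$ the scheme \eqref{MIN}--\eqref{KIN} can be carried out for all $t\ge0$. For any measurable choice of minimizers, each $y(t)$ has positive Jacobian a.e.\ and is one-to-one a.e., and
\begin{equation}\label{ENID}
\cE(y(t),v(t))+\cN_t[a]=\cE(y^j,v^j),\qquad t_j<t\le t_{j+1}.
\end{equation}
In particular, for all $t\ge0$,
\begin{equation}\label{ENINEQ}
\cE(y(t),v(t))+\sum_{0<t_j\le t}h^2\|a(t_j)\|^2+\frac h2\int_0^t\|a\|^2dt'\le\cE_0 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. The minimizers.} By Lemma \ref{COMP}, $I_s$ attains its minimum $m(s)$ on $\cA$, and
\begin{equation}\label{MUP}
m(s)\le I_s(y^j)=E(y^j)+\frac s{4h}\|v^j\|^2 .
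\end{equation}
Since $\cA$ is bounded in $L^2$, the function $s\mapsto I_s(y)$ is locally Lipschitz on $(0,h]$, uniformly in $y$. Hence $m$ is locally Lipschitz. The minimizers lie in a fixed compact subset of $L^2$, and the set of pairs $(s,y)$ with $y$ a minimizer is closed in $(0,h]\times L^2$. The Kuratowski--Ryll-Nardzewski theorem now provides a Borel selection. It is also measurable with values in $W^{1,2}$, by Pettis' theorem.

\emph{Step 2. The derivative of $m$.} The function $\sigma\mapsto I_\sigma(y(t_j+s))-m(\sigma)$ is nonnegative and vanishes at $\sigma=s$. Therefore, for a.e.\ $s$ and with $t=t_j+s$,
\[
m'(s)=\frac1{4h}\Big(\|v^j\|^2-\frac{\|y(t)-y^j\|^2}{s^2}\Big)=-(v^j,a(t))-h\|a(t)\|^2 .
\]
By \eqref{MUP}, $y(t_j+s)\to y^j$ in $L^2$ as $s\to0$. Lemma \ref{COMP} and \eqref{MUP} then give $m(0+)=E(y^j)$. Since $m\ge0$ and $-m'\ge\frac h2\|a\|^2-\frac1{2h}\|v^j\|^2$, we have $a\in L^2(t_j,t_{j+1};L^2)$. Thus $v(t)$ is well defined, and
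\[
E(y(t))+hs\|a(t)\|^2=m(s)=E(y^j)-\int_{t_j}^t(v^j,a)+h\|a\|^2\,dt' .
\]
Adding the identity
\[
\tfrac12\|v(t)\|^2=\tfrac12\|v^j\|^2+\int_{t_j}^t(v^j,a)\,dt'+\tfrac12\Big\|\int_{t_j}^ta\,dt'\Big\|^2
\]
gives \eqref{ENID}. Summing over the steps and using \eqref{NPOS} gives \eqref{ENINEQ}. Injectivity is Lemma \ref{ADM}(a).
\end{proof}

\section{Euler-Lagrange Equations}\label{secel}

Following \cite{B02}, we use the variations $y+\eps\phi(y)$. If $W$ blows up rapidly, a variation that compresses the material further may have infinite energy. We therefore correct $\phi$ by a field that expands the small set on which the energy density is large.

The equation $\dv\psi=f$ need not have a Lipschitz solution for bounded $f$, but an inequality suffices here. Results of this type were obtained in the plane in \cite{FK}, and for singular measures in \cite{DM}. The idea of combining a sign condition with Calder\'on-Zygmund theory appears in \cite{DR}; see \cite{BW} for a quantitative form. We need a version that holds up to the boundary.

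\begin{lmm}[\bf Expanding fields]\label{DIV}
There are $\eps_0,C>0$, depending only on $D$, with the following property. For each measurable $A\subset D$ with $|A|\le\eps_0$ there is $\psi\in\Lip$ such that $\dv\psi\ge\frac12$ a.e.\ in $A$ and
\[
\|\nabla\psi\|_{L^\infty}\le C,\quad \|\nabla\psi\|_{L^2}\le C|A|^{1/2},\quad \|\psi\|_{L^2}\le C|A|^{5/6},\quad \|\psi\|_{L^\infty}\le C|A|^{1/3}.
\]
\end{lmm}

\begin{proof}
We may assume that $|A|>0$.

\emph{Step 1. An operator of Bogovski\u\i\ type} (cf.\ \cite{Bo}). Cover $\overline D$ by finitely many balls $U_i$ such that, in the doubled ball $2U_i$, the set $D$ coincides with the region $D_i$ above a Lipschitz graph in some orthonormal frame. For interior balls, $D_i$ is a half-space. Choose $\zeta_i\in C_c^\infty(U_i)$ with $\sum\zeta_i=1$ on $\overline D$. Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$ and vanish beyond the smallest radius of the $U_i$.

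Let $\kappa_i\in C^\infty(S^2)$ have integral $1$ and be supported in a small cap around the vertical direction of $D_i$. If the cap is small enough, then for every $\omega$ in it we have $D_i+\rho\omega\subset D_i$ for $\rho>0$, and
\[
\{\rho>0:z-\rho\omega\in D_i\}=(0,\ell_i(z,\omega)),
\]
where $\ell_i\ge0$ is Lipschitz in $z\in\RR^3$, uniformly in $\omega$. Put $K_i(z)=\chi(|z|)\kappa_i(z/|z|)\,z/|z|^3$ and
\[
\cB f(z)=\sum_i\big(K_i*(\zeta_if)\big)(z)=\sum_i\int_{S^2}\kappa_i(\omega)\,\omega\int_0^\infty\chi(\rho)(\zeta_if)(z-\rho\omega)\,d\rho\,d\omega .
\]
For bounded $f$ vanishing outside $D$, this operator has the following properties.
\begin{itemize}
\item[(B1)] $\cB f$ is continuous and vanishes outside $D$, because $(D_i\cap U_i)+\rho\omega\subset D_i\cap2U_i$ for $\rho\in\operatorname{supp}\chi$.
\item[(B2)] $|\dv\cB f-f|\le C\|f\|_{L^1}$ in $D$, because $\dv K_i=\delta_0+\chi'(|z|)\kappa_i(z/|z|)/|z|^2$.
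\item[(B3)] $\cT=\nabla\cB$ is bounded on $L^2$, and $|\nabla^2K_i(z)|\le C|z|^{-4}$. Indeed, $K_i$ is a smooth truncation of a kernel that is homogeneous of degree $-2$ and smooth away from the origin.
\item[(B4)] $\cT\mathbf 1_D\in L^\infty(\RR^3)$. Indeed, for $f=\mathbf 1_D$ the inner integral equals $\int_0^{\ell_i(z,\omega)}\chi(\rho)\zeta_i(z-\rho\omega)\,d\rho$, which is Lipschitz in $z$.
\end{itemize}

\emph{Step 2. Duality.} Let
\[
\mathcal F=\Big\{f:\ \mathbf 1_A\le f\le\mathbf 1_D,\ \int f\le9|A|\Big\}.
\]
We claim that $\|\cT f\|_{L^\infty}\le C_*$ for some $f\in\mathcal F$, where $C_*$ depends only on $D$. Suppose that no such $f$ exists for a given $C_*$. The set $\cT\mathcal F$ is convex and weakly compact in $L^2(D;M)$, and it misses the closed convex set of fields bounded by $C_*$. By the Hahn-Banach theorem there is $\Theta\in L^2(D;M)$ with
\begin{equation}\label{SEP}
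\int\Theta:\cT f\,dz>C_*\|\Theta\|_{L^1}\qquad\text{for all }f\in\mathcal F .
\end{equation}
Extend $\Theta$ by zero and take its Calder\'on-Zygmund decomposition \cite{St} at height $\lambda=\|\Theta\|_{L^1}/|A|$. Thus $\Theta=\Theta_0+\sum_{k\ge1}\Theta_k$ in $L^2$, the $\Theta_k$ with $k\ge1$ have mean zero and are supported in disjoint cubes $Q_k$, and
\[
\|\Theta_0\|_{L^2}^2\le8\lambda\|\Theta\|_{L^1},\qquad \sum_{k\ge1}\|\Theta_k\|_{L^1}\le2\|\Theta\|_{L^1},\qquad\sum_{k\ge1}|Q_k|\le|A| .
\]
Let $f$ be the indicator function of $D\cap(A\cup\bigcup_k2Q_k)$. Then $f\in\mathcal F$, and (B3) gives
\[
\Big|\int\Theta_0:\cT f\,dz\Big|\le C(\lambda\|\Theta\|_{L^1})^{1/2}|A|^{1/2}=C\|\Theta\|_{L^1}.
\]
Next write $\cT f=\cT\mathbf 1_D-\cT(\mathbf 1_D-f)$. The first term is bounded, by (B4). The function $\mathbf 1_D-f$ is bounded by $1$ and vanishes on $2Q_k$. If $l_k$ is the side of $Q_k$, the oscillation of the second term on $Q_k$ is therefore at most $Cl_k\int_{|z|\ge l_k/2}|z|^{-4}dz\le C$. Since $\Theta_k$ has mean zero,
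\[
\Big|\int\Theta_k:\cT f\,dz\Big|\le C\|\Theta_k\|_{L^1}.
\]
Altogether $\int\Theta:\cT f\,dz\le C\|\Theta\|_{L^1}$, with $C$ depending only on $D$. This contradicts \eqref{SEP} if $C_*\ge C$, and the claim follows.

\emph{Step 3. Conclusion.} Take $\psi=\cB f$, with $f$ as in the claim. Then $\psi\in\Lip$, and by (B2), $\dv\psi\ge1-C|A|\ge\frac12$ in $A$ if $\eps_0$ is small. Recall that $0\le f\le1$ and $\int f\le9|A|$. The bound on $\|\nabla\psi\|_{L^2}$ follows from (B3). Since $|K_i(z)|\le C|z|^{-2}$, the Hardy-Littlewood-Sobolev inequality gives $\|\psi\|_{L^2}\le C\|f\|_{L^{6/5}}\le C|A|^{5/6}$. Splitting the convolution at radius $|A|^{1/3}$ gives the last bound.
\end{proof}

\begin{thm}[\bf Weak form]\label{ELWEAK}
Assume {\rm(H1)} and {\rm(H2)}. Let $\kappa\ge0$ and $\tilde y\in L^2$, let $y$ minimize $E(y)+\kappa\|y-\tilde y\|^2$ over $\cA$, and put $a=2\kappa(y-\tilde y)$. Then
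\begin{equation}\label{TAUL1}
\int_\Omega|\tau(\nabla y)|\,dx\le C(1+\|a\|),
\end{equation}
where $C$ depends only on $W$, $\Omega$, $D$ and an upper bound for $E(y)$. Moreover,
\begin{equation}\label{EL}
(a,\phi(y))+\int_\Omega\tau(\nabla y):\nabla\phi(y)\,dx=0\qquad\text{for all }\phi\in\Lip .
\end{equation}
In particular, \eqref{TAUL1} and \eqref{EL} hold for the approximants $y(t)$, $a(t)$ at every $t>0$.
\end{thm}

\begin{proof}
Let $F=\nabla y$ and $B_n=\{x:W(F(x))>n\}$. Let $A_n$ correspond to $B_n$ as in Lemma \ref{ADM}(b). By \eqref{SUPER}, $|A_n|\to0$ at a rate that depends only on the bound for $E(y)$. For large $n$, let $\psi_n$ be the field that Lemma \ref{DIV} associates with $A_n$.

\emph{Step 1. One-sided variations.} Let $\phi\in\Lip$ satisfy $\dv\phi\ge\frac12$ a.e.\ in $A_n$. Put $J=\nabla\phi(y)$, $y_\eps=y+\eps\phi(y)$ and $F_\eps=\nabla y_\eps=(I+\eps J)F$. For small $\eps>0$ we have $F_\eps\in M_+$ and
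\[
\frac d{d\eps}W(F_\eps)=\tau(F_\eps):J(I+\eps J)^{-1}.
\]
On $B_n$ the trace of $J(I+\eps J)^{-1}$ is at least $\frac12-C\eps\ge0$. By (H2), the derivative is then at most $C(1+W(F_\eps))$. Outside $B_n$ the matrices $F_\eps$ stay in a compact subset of $M_+$, and the derivative is bounded. Gronwall's inequality gives
\[
\frac{W(F_\eps)-W(F)}\eps\le C(1+W(F))\qquad\text{a.e.\ in }\Omega .
\]
Hence $y_\eps\in\cA$, and Fatou's lemma applies to the difference quotients from above. By minimality,
\begin{equation}\label{ONESIDE}
(a,\phi(y))+\int_\Omega\tau(F):\nabla\phi(y)\,dx\ge0,
\end{equation}
where the integrand has an integrable positive part.

\emph{Step 2. Integrability of the pressure.} Fix $n$ with $|A_n|\le\eps_0$ and take $\phi=\psi_n$ in \eqref{ONESIDE}. On $B_n$ the integrand is at most $C(1+W(F))-\frac12P(F)$, and outside $B_n$ the stress is bounded. Therefore $\int_{B_n}P(F)\,dx\le C(1+\|a\|)$, which proves \eqref{TAUL1}.

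\emph{Step 3. General variations.} Given $\phi\in\Lip$, apply \eqref{ONESIDE} to $\pm\phi+(1+2\|\dv\phi\|_{L^\infty})\psi_n$ and let $n\to\infty$. The fields $\psi_n$ tend to zero uniformly. The matrices $\nabla\psi_n(y)$ are uniformly bounded. They tend to zero in measure, because $\det F>0$ a.e.\ and, by \eqref{COV}, $\int|\nabla\psi_n(y)|^2\det F\,dx\le C|A_n|$. As $\tau(F)\in L^1$, dominated convergence gives \eqref{EL}.

The last assertion is the case $\kappa=1/(4hs)$, $\tilde y=y^j+sv^j$.
\end{proof}

\section{Convergence to classical solutions}\label{secrate}

\begin{thm}[\bf Error estimate]\label{RATE}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, and let $\bar y$ be a classical solution on $[0,T]$. There are $h_0,C>0$ such that, for $h\le h_0$, any approximants with the same data satisfy
\begin{equation}\label{ERR}
\sup_{0\le t\le T}\Big(\|y-\bar y\|_{W^{1,2}}^2+\|v-\bar v\|^2+\int_\Omega d(\nabla y)\,dx\Big)+h\int_0^T\|a-\bar a\|^2dt\le Ch^2 .
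\end{equation}
The order is sharp: for some $c>0$,
\begin{equation}\label{SHARP}
\liminf_{h\to0}\frac{\|y(T)-\bar y(T)\|+\|v(T)-\bar v(T)\|}h\ge c\int_0^T\|\bar a\|^2dt .
\end{equation}
\end{thm}

\begin{proof}
We take $h\le1$, and all constants are independent of $h$. Put $F=\nabla y$ and
\[
e=y-\bar y,\qquad w=v-\bar v,\qquad b=a-\bar a=\del_tw,\qquad g=\bar u(y)-\bar u(\bar y).
\]
Let $B(t)=\{x:|F-\bar F|>r\}$, and define
\[
\cD(t)=\int_\Omega d(F)\,dx,\qquad\Pi(t)=\int_{B(t)}P(F)\,dx .
\]
The relative energy is
\begin{equation}\label{R0}
\cR_0=\tfrac12\|w\|^2+\int_\Omega W(F|\bar F)\,dx=\cE(y,v)-\cE_0-(\bar v,w)+(\bar a,e).
\end{equation}
The velocity $\bar v$ is not an admissible test function in \eqref{EL}, whereas $\bar u(y)$ is. For this reason we work with
\[
\cR=\cR_0-(g,w)+K\|e\|^2 .
\]
Since $|g|\le C|e|$, Lemma \ref{GARD} allows us to fix $K$ so that
\begin{equation}\label{RCOER}
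\cR\ge c\big(\cD+\|w\|^2+\|e\|^2\big).
\end{equation}
Subtracting the equation for $\bar y$ from \eqref{EL}, and using Lemma \ref{ADM}(c), we get
\begin{equation}\label{RELEL}
-(b,\phi(y))=\int_\Omega(S(F)-\bar S):\nabla\phi(y)F\,dx\qquad\text{for all }\phi\in\Lip .
\end{equation}

\emph{Step 1. The energy balance over one step.} Shift the origin of time to $t_j$ and fix $s\in(0,h]$. Time integrals in Steps 1 and 2 are taken with respect to $\sigma\in(0,s)$. Write $\alpha=\bar a(0)$, so that $\bar a(\sigma)=\alpha+O(h)$, and write $\cN=\cN_s[b]$. Errors will be measured by
\[
\Lambda=s\big(h^2+\|e(0)\|^2+\|w(0)\|^2\big)+h\cN .
\]
If $q(\sigma)=h+\|e(0)\|+\|w(0)\|+h\|b(\sigma)\|$, then \eqref{NPOS} gives
\begin{equation}\label{QB}
s\,q(s)^2+\int_0^sq^2+s\sup_{[0,s]}\|w\|^2\le C\Lambda .
\end{equation}
From \eqref{KIN} and Taylor's formula for $\bar y$,
\begin{equation}\label{EINC}
e(\sigma)-e(0)=\sigma w(0)+2h\sigma\,b(\sigma)+\big(2h\sigma-\tfrac12\sigma^2\big)\alpha+O(h\sigma^2).
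\end{equation}
In particular, $\|e(\sigma)-e(0)\|\le C\sigma q(\sigma)$ and $\|e(\sigma)\|\le Cq(\sigma)$.

By \eqref{ENID} and \eqref{R0},
\[
\cR_0\big|_0^s=-\cN_s[a]-\int_0^s(\bar a,w)-\int_0^s(\bar v,b)+(\bar a,e)\big|_0^s .
\]
We expand three of these terms. In each of them we replace $\bar a$ by $\alpha$ and bound the error by \eqref{QB}. In the first we insert $a=b+\bar a$, and in the second $w(\sigma)=w(0)+\int_0^\sigma b$. In the third we use \eqref{EINC} and $(\bar a,e)|_0^s=\int_0^s(\del_t\bar a,e(0))+(\bar a(s),e(s)-e(0))$. The result is
\begin{align*}
\cN_s[a]&=\cN+2hs(\alpha,b(s))+(2h-s)\int_0^s(\alpha,b)+\big(2hs-\tfrac12s^2\big)\|\alpha\|^2+O(\Lambda),\\
\int_0^s(\bar a,w)&=s(\alpha,w(0))+\int_0^s(s-\sigma)(\alpha,b)+O(\Lambda),\\
(\bar a,e)\big|_0^s&=\int_0^s(\del_t\bar a,e)+s(\alpha,w(0))+2hs(\alpha,b(s))+\big(2hs-\tfrac12s^2\big)\|\alpha\|^2+O(\Lambda).
\end{align*}
The terms containing $b(s)$, $w(0)$ and $\|\alpha\|^2$ cancel, and we are left with
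\begin{equation}\label{STEP1}
\cR_0\big|_0^s+\cN=\int_0^s\Big[(\del_t\bar a,e)-(\bar v,b)-(2h-\sigma)(\alpha,b)\Big]+O(\Lambda).
\end{equation}

\emph{Step 2. Passage to admissible test functions.} We have $g=\bar u(\bar y+e,t)-\bar u(\bar y,t)$. This expression is Lipschitz in $e$, and for fixed $e$ its time derivative is $O(|e|)$. Hence $\|g(\sigma)-g(0)\|\le C\sigma q(\sigma)$, and by \eqref{QB}
\[
\int_0^s(g,b)=(g(0),w(s)-w(0))+O(\Lambda)=(g,w)\big|_0^s+O(\Lambda).
\]
Moreover, $\|\alpha-\bar f(y(\sigma),\sigma)\|\le Cq(\sigma)$ and $\|e\|^2\big|_0^s=O(\Lambda)$. Since $\bar v=\bar u(y)-g$, identity \eqref{STEP1} becomes
\[
\cR\big|_0^s+\cN=\int_0^s\Big[(\del_t\bar a,e)-(\bar u(y),b)-(2h-\sigma)(\bar f(y),b)\Big]+O(\Lambda).
\]
Now $(\del_t\bar a,e)=-\int\del_t\bar S:(F-\bar F)\,dx$. By \eqref{RELEL} and Lemma \ref{QEST},
\[
(\del_t\bar a,e)-(\bar u(y),b)=\int_\Omega Q(F)\,dx\le C(\cD+\|e\|^2+\Pi).
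\]
Using \eqref{RELEL} once more, and splitting $\Omega$ into $B$ and its complement, we find
\[
h|(\bar f(y),b)|\le Ch(\cD^{1/2}+\cD+\Pi)\le C(h^2+\cD+\Pi).
\]
For small $h$, the part $h\cN$ of $\Lambda$ is absorbed by the left-hand side. With \eqref{RCOER} we arrive at
\[
\cR\big|_0^s+\tfrac12\cN\le Cs\big(h^2+\cR(0)\big)+C\int_0^s(\cR+\Pi).
\]

We return to the original time variable, in which $\cR(0)=0$, and sum over the steps. Let $\lfloor t'\rfloor$ denote the last node before $t'$. Then, for $0\le t\le T$,
\begin{equation}\label{RHO}
\cR(t)+\frac h4\int_0^t\|b\|^2dt'\le\varrho(t):=C_0h^2+C_0\int_0^t\cR(t')+\cR(\lfloor t'\rfloor)+\Pi(t')\,dt' .
\end{equation}
By \eqref{ENINEQ} and \eqref{TAUL1} the integrand is integrable. So $\varrho$ is continuous and nondecreasing.

\emph{Step 3. The pressure.} We claim that, at any time $t>0$ at which $\cD$ is sufficiently small,
\begin{equation}\label{PRESS}
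\Pi\le C\cD+C\cD^{5/6}\|b\| .
\end{equation}
Let $A$ correspond to $B$ as in Lemma \ref{ADM}(b). Then $|B|+|A|\le C\cD$. Take the field $\psi$ of Lemma \ref{DIV} as $\phi$ in \eqref{RELEL}. On $B$ the integrand is at most $Cd(F)-\frac12P(F)$. Outside $B$ it is at most $C|F-\bar F||\nabla\psi(y)|$. Since $\det F\ge c$ outside $B$, \eqref{COV} gives
\[
\int_{\Omega\setminus B}|\nabla\psi(y)|^2dx\le C\|\nabla\psi\|_{L^2}^2\le C\cD,\qquad
\|\psi(y)\|^2\le C\|\psi\|_{L^2}^2+|B|\,\|\psi\|_{L^\infty}^2\le C\cD^{5/3}.
\]
This proves \eqref{PRESS}.

\emph{Step 4. Conclusion.} Let $h$ be so small that $\varrho(0)<h^{3/2}$, and let $[0,T_*]\subset[0,T]$ be the largest interval on which $\varrho\le h^{3/2}$. On this interval $\cD\le C\varrho\le Ch^{3/2}$. For small $h$, \eqref{PRESS} therefore applies and yields
\[
C_0\Pi\le\frac h8\|b\|^2+C\cD\Big(1+\frac{\cD^{2/3}}h\Big)\le\frac h8\|b\|^2+C\varrho .
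\]
Together with \eqref{RHO}, this gives $\varrho(t)\le C_0h^2+C\int_0^t\varrho\,dt'+\frac12\varrho(t)$. By Gronwall's inequality, $\varrho\le Ch^2$ on $[0,T_*]$. For small $h$ this is less than $h^{3/2}$, so $T_*=T$ by continuity. Now \eqref{ERR} follows from \eqref{RCOER} and \eqref{RHO}.

Finally, \eqref{ENINEQ}, \eqref{R0} and Lemma \ref{GARD} give, at time $T$,
\[
\frac h2\int_0^T\|a\|^2dt\le\cE_0-\cE(y,v)\le C\big(\|e\|^2+\|e\|+\|w\|\big).
\]
By \eqref{ERR}, $\|e\|^2=O(h^2)$ and $a\to\bar a$ in $L^2(\Omega\times(0,T))$. This proves \eqref{SHARP}.
\end{proof}

\section{Measure-valued solutions}\label{secmv}

We now allow arbitrary data of finite energy and assume (H2$'$). The energy controls $\tau$ but not $S$, so the balance of momentum is written in the deformed configuration. Put $\eta(v,F)=\frac12|v|^2+W(F)$. The following definition adapts that of \cite{DST2}, with concentrations recorded by an inequality as in \cite{EL}.

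\begin{dfn}\label{DEF}
A \emph{dissipative measure-valued solution} of \eqref{PDE}, \eqref{DATA} consists of a map $y$, a measurable family $\nu=(\nu_{x,t})$ of probability measures on $\RR^3\times M_+$, and a measurable function $\gamma(t)\ge0$, such that:
\begin{itemize}
\item[(a)] $y:[0,\infty)\to L^2(\Omega)$ is Lipschitz, $y(0)=y_0$, and $y(t)\in\cA$ for every $t$;
\item[(b)] $\int_\Omega\av{\eta}\,dx+\gamma(t)\le\cE_0$ for a.e.\ $t$;
\item[(c)] $\av{v}=\del_ty$ and $\av{\Xi(F)}=\Xi(\nabla y)$ a.e.;
\item[(d)] there is a constant $C$ such that, for all $\phi\in C^1(\overline D\times[0,\infty);\RR^3)$ vanishing on $\del D$ and for large $t$,
\begin{multline*}
\Big|(v_0,\phi(y_0,0))+\int_0^\infty\!\!\int_\Omega\del_ty\cdot(\del_t\phi)(y,t)+\av{v\otimes v-\tau(F)}:\nabla\phi(y,t)\,dx\,dt\Big|\\
\le C\int_0^\infty\gamma(t)\|\nabla\phi(t)\|_{L^\infty(D)}\,dt .
\end{multline*}
\end{itemize}
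\end{dfn}

By (a) and Lemma \ref{ADM}, each $y(t)$ has positive Jacobian a.e.\ and is one-to-one a.e. If $\nu$ is a Dirac mass and $\gamma=0$, then (d) is the weak form of Cauchy's equation of motion.

\begin{thm}[\bf Global existence]\label{MV}
Assume {\rm(H1)} and {\rm(H2$'$)}, and let $y_0\in\cA$, $v_0\in L^2$. Denote the approximants by $(y^h,v^h)$. Every sequence $h\to0$ has a subsequence along which $y^h(t)\to y(t)$ in $L^2$, locally uniformly in $t$, and $(v^h,\nabla y^h)$ generates a Young measure $\nu$, where $(y,\nu,\gamma)$ is a dissipative measure-valued solution for a suitable $\gamma$.
\end{thm}

\begin{proof}
\emph{Step 1. Compactness.} Let $Y^h$ be the piecewise affine interpolant of the nodes $y^j$. On $(t_j,t_{j+1})$ we have $\del_tY^h=v^j+2h\,a^h(t_{j+1})$. By \eqref{ENID} and \eqref{NPOS}, $hs\|a^h(t_j+s)\|^2\le\cE_0$. From this, \eqref{KIN} and \eqref{ENINEQ} we obtain
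\begin{equation}\label{INTERP}
\|\del_tY^h\|\le C,\qquad\|Y^h-y^h\|\le Ch,\qquad\int_0^\infty\|\del_tY^h-v^h\|^2dt\le Ch,\qquad \int_0^\infty\|a^h\|^2dt\le \frac Ch .
\end{equation}
The $Y^h(t)$ are bounded in $W^{1,2}$. By the Arzel\`a-Ascoli theorem, along a subsequence $Y^h$ and $y^h$ converge in $L^2$, locally uniformly in $t$, to a Lipschitz map $y$. Lemma \ref{COMP} gives (a), and it shows that $\Xi(\nabla y^h(t))\rightharpoonup\Xi(\nabla y(t))$ for each $t$.

The sublevel sets of $\eta$ are compact in $\RR^3\times M_+$. A further subsequence of $(v^h,\nabla y^h)$ therefore generates a Young measure $\nu$ consisting of probability measures on this set \cite{B89}. Both $v^h$ and $\Xi(\nabla y^h)$ are equi-integrable on bounded time intervals, the latter by \eqref{SUPER}, and (c) follows. We may also assume that $\cE(y^h,v^h)$ converges weakly-$*$ in $L^\infty(0,\infty)$ to some $\cE_*\le\cE_0$. By lower semicontinuity, $\gamma=\cE_*-\int\av{\eta}dx$ is nonnegative, and (b) holds.

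\emph{Step 2. The balance of momentum.} Let $\phi$ be as in (d), and extend $\phi$ and its derivatives by zero outside $D$. For a.e.\ $x$, the function $t\mapsto\phi(Y^h,t)$ is Lipschitz, with derivative $(\del_t\phi)(Y^h,t)+\nabla\phi(Y^h,t)\del_tY^h$ for a.e.\ $t$. Integrating the derivative of $(v^h,\phi(Y^h,t))$ gives
\[
(v_0,\phi(y_0,0))+\int_0^\infty(a^h,\phi(Y^h))+\big(v^h,(\del_t\phi)(Y^h)+\nabla\phi(Y^h)\del_tY^h\big)\,dt=0 .
\]
By \eqref{INTERP}, we may replace $\phi(Y^h)$ by $\phi(y^h)$ in the first term of the integral, and $\del_tY^h$ by $v^h$ in the last, with an error $O(h^{1/2})$. Then \eqref{EL} yields
\[
(v_0,\phi(y_0,0))+\int_0^\infty\!\!\int_\Omega v^h\cdot(\del_t\phi)(Y^h)+v^h\otimes v^h:\nabla\phi(Y^h)-\tau(\nabla y^h):\nabla\phi(y^h)\,dx\,dt=O(h^{1/2}).
\]
Since $y$ takes values a.e.\ in the open set $D$, the derivatives of $\phi$ evaluated at $Y^h$ or $y^h$ converge boundedly and in measure to their values at $y$. This settles the term that is linear in $v^h$.

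For the other two terms, let $\chi:[0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[0,1]$, and put $\chi_n=\chi(\eta/n)$. Multiplied by $\chi_n(v^h,\nabla y^h)$, these terms converge to the corresponding averages against $\nu$. By (H2$'$), the remainders are bounded by $C\|\nabla\phi(t)\|_{L^\infty}\,\eta(1-\chi_n)$. As $h\to0$, the integral of this bound tends to
\[
C\int_0^\infty\|\nabla\phi(t)\|_{L^\infty}\Big(\cE_*-\int_\Omega\av{\eta\chi_n}\,dx\Big)dt .
\]
Letting $n\to\infty$ gives (d).
\end{proof}

\begin{thm}[\bf Weak-strong uniqueness]\label{WS}
Assume {\rm(H1)}, {\rm(H2$'$)} and {\rm(H3)}. Let $\bar y$ be a classical solution on $[0,T]$, and let $(y,\nu,\gamma)$ be any dissipative measure-valued solution with the same data. Then $y=\bar y$, $\nu=\delta_{(\bar v,\bar F)}$ and $\gamma=0$ for a.e.\ $t\in(0,T)$.
\end{thm}

\begin{proof}
Put $e=y-\bar y$, $U=\bar u(y,t)$ and
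\[
\cR_1(t)=\int_\Omega\av{\tfrac12|v-U|^2+W(F|\bar F)}\,dx+\gamma(t).
\]
By (b) and (c), for a.e.\ $t$,
\begin{equation}\label{R1}
\cR_1\le\cE_0-(\del_ty,U)+\tfrac12\|U\|^2-E(\bar y)+(\bar a,e).
\end{equation}
At $t=0$, with $v_0$ in place of $\del_ty$, the right-hand side is zero. Use (d) with $\phi=\zeta(t')\bar u$, and let $\zeta$ approach the indicator function of $[0,t]$. For a.e.\ $t$ this gives
\[
-(\del_ty,U)(t)+\|v_0\|^2\le\int_0^t\Big[-(\del_ty,(\del_t\bar u)(y))-\int_\Omega\av{v\otimes v-\tau(F)}:L(y)\,dx+C\gamma\Big]dt' .
\]
The remaining terms of \eqref{R1} are Lipschitz in time, and
\[
\frac d{dt}\tfrac12\|U\|^2=\big(U,(\del_t\bar u)(y)+L(y)\del_ty\big),\qquad
\frac d{dt}\big[(\bar a,e)-E(\bar y)\big]=(\del_t\bar a,e)+(\bar a,\del_ty).
\]
We add these relations and use
\[
(\del_t\bar u)(y)+L(y)v=\bar f(y)+L(y)(v-U),\qquad (\bar a,U)=-\int_\Omega\bar S:L(y)\nabla y\,dx .
\]
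With $Q$ as in \eqref{QDEF}, the outcome is
\[
\cR_1(t)\le\int_0^t\Big[\int_\Omega\av{Q(F)-(v-U)\cdot L(y)(v-U)}\,dx-\big(\del_ty-U,\bar f(y)-\bar f(\bar y)\big)+C\gamma\Big]dt' .
\]

Now let
\[
\mathcal X(t)=\int_\Omega\av{|v-U|^2+d(F)}\,dx+\gamma(t)+\|e\|^2 ,
\]
which is essentially bounded by (b). By Lemma \ref{QEST} with $P=0$, we have $\cR_1(t)\le C\int_0^t\mathcal X\,dt'$. Also $\|e(t)\|^2\le C\int_0^t\mathcal X\,dt'$, because $\|\del_te\|\le\|\del_ty-U\|+C\|e\|$. By Lemma \ref{GARD}, $c\mathcal X\le\cR_1+C\|e\|^2$. Gronwall's inequality gives $\mathcal X=0$ a.e., which is the assertion.
\end{proof}

\begin{Remark}
If only (H2) is assumed, the proof of Theorem \ref{MV} still gives (a), (b) and (c). It gives (d) for divergence-free $\phi$, with $\tau_0$ in place of $\tau$. We do not know whether, for general data, the pressure is then bounded in $L^1(\Omega\times(0,T))$ uniformly in $h$.
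\end{Remark}

\end{document}
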